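\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Unitary}[1]{\mathbb{U}(#1)}
\newcommand{\SUnitary}[1]{\mathbb{SU}(#1)}
\newcommand{\Orthogonal}[1]{\mathbb{O}(#1)}
\newcommand{\SOrthogonal}[1]{\mathbb{SO}(#1)}
\newcommand{\SOneg}[1]{\mathbb{SO}^{-}(#1)}
\newcommand{\Symplectic}[1]{\mathbb{S}\mathrm{p}(2#1)}
\newcommand{\Circle}{\mathbb{S}^1}

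\title[Spectral measures by integration by parts]{Concentration and
convergence rates for spectral measures \\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  E.\ Meckes and M.\ Meckes bounded the mean and the upper tail of the
  Wasserstein distance between the spectral measure of a random matrix
  from a classical compact group and the uniform measure on the circle.
  We give a short, self-contained proof of their theorem, with the rate
  $\sqrt{\log n}/n$ in place of $n^{-2/3}$. One integration by parts
  yields both bounds, for all the groups and for Dyson's circular
  ensembles at once. A separate short argument recovers their estimates
  for random compressions and random sums of Hermitian matrices.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the speed at which the eigenvalues of a large random
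matrix approach their typical distribution. Let $U$ be Haar-distributed
in one of $\Orthogonal{n}$, $\SOrthogonal{n}$, $\Unitary{n}$,
$\SUnitary{n}$, or $\Symplectic{n}$, let $\mu_U$ be its spectral
measure, and let $\nu$ be the uniform probability measure on the unit
circle $\Circle$. The main theorem of E.\ Meckes and M.\ Meckes
\cite{MM} states that
\begin{equation}\label{E:MM}
  \E d_1(\mu_U,\nu) \le Cn^{-2/3}
  \quad\text{and}\quad
  \Prob\bigl[d_1(\mu_U,\nu) \ge Cn^{-2/3}+t\bigr] \le e^{-cn^2t^2}
\end{equation}
for all $t>0$, so that $\mu_U \to \nu$ almost surely at the rate
$n^{-2/3}$. The same paper extends this to the circular ensembles and
proves analogous results for two Hermitian models.

We derive \eqref{E:MM} directly from the invariance of Haar measure.
Integrating the resolvent of $U$ by parts produces one main term and a
few error terms. The main term has a sign, and is large enough to
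absorb the errors by the inequality of arithmetic and geometric means.
This remains true when the law of $U$ is given an exponential weight,
so the same calculation gives the tail bound. The proof uses no
eigenvalue densities, moment formulas, entropy bounds, or theorems on
concentration of measure.

The whole proof is in Section \ref{S:groups}, and Section
\ref{S:Hermitian} is a supplement on the Hermitian models. Each begins
with an account of earlier work. We first fix some notation.

\medskip

If $A$ is a normal $N\times N$ matrix with eigenvalues
$\lambda_1,\dots,\lambda_N$, then
$\mu_A=\frac1N\sum_j\delta_{\lambda_j}$. The Wasserstein distance
between probability measures on $\C$ is
\[
d_1(\mu,\rho)=\sup_f\left(\int f\,d\mu-\int f\,d\rho\right),
\]
where $f$ runs over real $1$-Lipschitz functions. It is at most
$\int\abs{x-y}\,d\pi(x,y)$ for any coupling $\pi$ of $\mu$ and $\rho$.
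We write $\norm{\cdot}$ for the Hilbert--Schmidt norm, to which all
Lipschitz conditions on functions of matrices refer, and
$\norm{\cdot}_{op}$ for the operator norm. The matrix units are
$E_{ij}$, and $J$ is block diagonal with blocks
$\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. The
letters $c,C,C'$ stand for positive constants that may change from line
to line; in Section \ref{S:groups} they are absolute.

\section{Random matrices from the classical groups}\label{S:groups}

Throughout this section $U$ is a random $N\times N$ unitary matrix, with
$N=n$ or $N=2n$, of one of two kinds.
\begin{itemize}
\item \emph{Group cases.} $U$ is Haar-distributed in $\Unitary{n}$,
  $\SUnitary{n}$, $\Orthogonal{n}$, $\SOrthogonal{n}$, the coset
  $\SOneg{n}=\Orthogonal{n}\setminus\SOrthogonal{n}$, or
  $\Symplectic{n}=\{W\in\Unitary{2n}:W^TJW=J\}$.
\item \emph{Circular cases.} $U=V^TV$ (the COE) or $U=JV^TJ^TV$ (the
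  CSE), where $V$ is Haar-distributed in $\Unitary{n}$ or
  $\Unitary{2n}$, respectively.
\end{itemize}
We show in Theorem \ref{T:main} that \eqref{E:MM} holds in all of these
cases with $\sqrt{\log 2n}/n$ in place of $n^{-2/3}$.

The proof in \cite{MM} combines known means of traces, polynomial
approximation, concentration of measure on the groups, and Dudley's
entropy bound. For the groups the better rate is not new. It was
obtained in \cite{MMpowers} from the determinantal structure of the
eigenvalues; see also \cite{MMsoft}. The shortest earlier route known to
us bounds the distance by a Fourier series and inserts the second
moments of all the traces $\tr U^k$. Borda \cite{Borda} does this with
exact constants for the quadratic Wasserstein distance, computing the
moments from the determinantal kernel of each group. On either route the
tail bound in \eqref{E:MM} needs a further input, the Gromov--Milman
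concentration inequality. We keep the Fourier step, and replace both the
moment computations and the concentration inequality by Proposition
\ref{T:traces}.

The identity behind that proposition is a loop equation. Pastur and
Vasilchuk \cite{PaVa} used such identities to compute moments of traces
on the classical groups. Applying them to an exponentially weighted
measure, in order to differentiate a Laplace transform, goes back to
Johansson \cite{Jo}. Lambert \cite{La} does so on the circle,
controlling the quadratic term by separate rigidity estimates. Closest
to our argument is that of Bourgade, Mody, and Pain \cite{BMP}, who
bound moments of the Stieltjes transform of a $\beta$-ensemble on the
line directly from loop equations. The passage to tail bounds is in the
spirit of Herbst's argument and of the transportation-information
inequalities of \cite{GLWY}.

\medskip

There are three steps.
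\begin{enumerate}
\item The distance $d_1(\mu_U,\nu)$ is a Lipschitz function of $U$ and
  is controlled by the traces of powers of $U$ (Lemma \ref{T:Fourier}).
\item Integration by parts (Lemma \ref{T:parts}) bounds these traces in
  mean square, under any weight $e^{\varphi}$ with $\varphi$ Lipschitz
  (Proposition \ref{T:traces}).
\item Taking $\varphi$ proportional to the distance itself bounds the
  Laplace transform of the distance (Theorem \ref{T:main}).
\end{enumerate}

The first step is standard. Its two halves are a form of the Fourier
bound used in \cite{Borda} and the argument of Hoffman and Wielandt.

\begin{lemma}\label{T:Fourier}
  The function $D(W)=N\,d_1(\mu_W,\nu)$ on $\Unitary{N}$ is
  $\sqrt N$-Lipschitz, and
  \[
  D(W)^2\le 2\sum_{k=1}^\infty\frac{\abs{\tr W^k}^2}{k^2}.
  \]
\end{lemma}

\begin{proof}
  Let $V,W\in\Unitary{N}$ have orthonormal eigenbases $(v_i)$, $(w_j)$
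  and eigenvalues $(\kappa_i)$, $(\lambda_j)$. The weights
  $\frac1N\abs{\langle v_i,w_j\rangle}^2$ define a coupling of $\mu_V$
  and $\mu_W$, so
  \[
  d_1(\mu_V,\mu_W)^2
  \le\frac1N\sum_{i,j}\abs{\kappa_i-\lambda_j}^2
  \abs{\langle v_i,w_j\rangle}^2=\frac1N\norm{V-W}^2.
  \]
  This gives the first claim. If $f$ is $1$-Lipschitz on $\Circle$, then
  $\sum_k k^2|\widehat f(k)|^2\le1$ by Parseval's identity for the
  derivative of $f(e^{i\theta})$. In particular the Fourier series of
  $f$ converges absolutely, and
  \[
  N\left(\int f\,d\mu_W-\int f\,d\nu\right)
  =\sum_{k\ne0}\widehat f(k)\tr W^k.
  \]
  The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

For the second step we record the symmetries of $U$. Define a
complex-linear map $X\mapsto X'$ on $N\times N$ matrices by the
following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
  &\Unitary{n}&\SUnitary{n}
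  &\Orthogonal{n},\ \SOrthogonal{n},\ \SOneg{n},\ \mathrm{COE}
  &\Symplectic{n},\ \mathrm{CSE}\\ \hline
  X'&0&\frac1N(\tr X)I&X^T&JX^TJ^T
\end{array}
\]
This map preserves skew-Hermitian matrices, and $\norm{X'}\le\norm X$.
For skew-Hermitian $X$ and real $t$, put
\[
U_t=Ue^{t(X-X')}\ \ \text{(group cases)},\qquad
U_t=e^{tX'}Ue^{tX}\ \ \text{(circular cases)}.
\]
Then $U_t$ has the same distribution as $U$. Indeed, in the group cases
$X-X'$ lies in the Lie algebra of the group, and in the circular cases
$U_t$ arises from $U=V'V$ on replacing $V$ by $Ve^{tX}$.

For smooth $F:\Unitary{N}\to\C$, set
$\partial_XF=\frac{d}{dt}F(U_t)\big|_{t=0}$, which is real-linear in
$X$. Any matrix is uniquely of the form $X=X_1+iX_2$ with $X_1,X_2$
skew-Hermitian, and we extend the definition complex-linearly by
$\partial_X=\partial_{X_1}+i\partial_{X_2}$. Then $\partial_X$ obeys the
product rule, and
\begin{equation}\label{E:invariance}
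  \E\,\partial_XF=0,\qquad \abs{\partial_XF}\le4\norm X\abs{\nabla F},
\end{equation}
where $\abs{\nabla F}$ is the norm of the differential of $F$ at $U$.
The equality holds because $\E F(U_t)$ does not depend on $t$. The
inequality holds because the velocity of $U_t$ in the direction $X_j$
has norm at most $2\norm{X_j}\le2\norm X$.

For fixed $z\in\C$ with $\abs z<1$, write
\[
R=(I-zU)^{-1},\qquad Q=zUR,\qquad
g=\tr Q=\sum_{k=1}^\infty z^k\tr U^k,\qquad h=\norm R.
\]

\begin{lemma}\label{T:parts}
  For every smooth $F:\Unitary{N}\to\C$,
  \[
  \bigl|\E\bigl[F\,g\tr R\bigr]\bigr|
  \le\E\bigl[h^2\abs F+4h\abs{\nabla F}\bigr].
  \]
\end{lemma}

\begin{proof}
  Since $dR=zR\,(dU)\,R$, we have
  \[
  \partial_XR=QXR-QX'R\ \ \text{(group cases)},\qquad
  \partial_XR=QXR+RX'Q\ \ \text{(circular cases)},
  \]
  first for skew-Hermitian $X$, and then for all $X$ by linearity. Take
  $X=E_{ij}$ and sum the $(i,j)$ entries. The term $QXR$ contributes
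  $\sum_{i,j}Q_{ii}R_{jj}=g\tr R$. The other term contributes
  $\varepsilon=\pm\sum_{i,j}(YE_{ij}'Z)_{ij}$, where $Y,Z$ are $Q,R$ in
  some order. According to the column of the table, $\pm\varepsilon$ is
  \[
  0,\qquad\tfrac1N\tr(YZ),\qquad\sum_{i,j}Y_{ij}Z_{ij},
  \qquad\text{or}\qquad\sum_{i,j}(YJ)_{ij}(J^TZ)_{ij},
  \]
  so in every case $\abs\varepsilon\le\norm Q\norm R\le h^2$. Now by
  \eqref{E:invariance},
  \[
  0=\sum_{i,j}\E\,\partial_{E_{ij}}(R_{ij}F)
  =\E\Bigl[(g\tr R+\varepsilon)F+\sum_{i,j}R_{ij}\partial_{E_{ij}}F\Bigr].
  \]
  The last sum is the value of $\partial_XF$ at $X=R$, so its modulus is
  at most $4h\abs{\nabla F}$.
\end{proof}

\begin{prop}\label{T:traces}
  Let $\varphi:\Unitary{N}\to\R$ be $L$-Lipschitz, and write
  $\Et\xi=\E[\xi e^{\varphi(U)}]/\E e^{\varphi(U)}$. For every integer
  $K\ge1$,
  \[
  \sum_{k=1}^K\Et\abs{\tr U^k}^2\le C\left(K^2+\frac{KL^2}{N}\right).
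  \]
\end{prop}

\begin{proof}
  We may assume that $\varphi$ is smooth, since convolving with a smooth
  approximate identity on $\Unitary{N}$ approximates $\varphi$ uniformly
  without increasing $L$. Let $\abs z=r=1-\eta$, where
  $\eta=\frac1{2K}$. Summing the identity
  $2\operatorname{Re}\frac1{1-w}=1+\frac{1-\abs w^2}{\abs{1-w}^2}$ over
  the eigenvalues $w$ of $zU$ gives
  \begin{equation}\label{E:positive}
    2\operatorname{Re}\tr R=N+(1-r^2)h^2\ge N+\eta h^2.
  \end{equation}
  Also $dg=z\tr(R^2\,dU)$, so
  $\abs{\nabla g}\le\norm R_{op}\norm R\le h/\eta$.

  Apply Lemma \ref{T:parts} to $F=\overline g e^\varphi$, for which
  $\abs{\nabla F}\le(h/\eta+L\abs g)e^\varphi$, and take the real part
  on the left. By \eqref{E:positive},
  \[
  \frac N2\,\Et\abs g^2+\frac\eta2\,\Et\bigl[h^2\abs g^2\bigr]
  \le\Et\left[h^2\abs g+4Lh\abs g+\frac{4h^2}{\eta}\right].
  \]
  On the right,
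  \[
  h^2\abs g\le\frac\eta4h^2\abs g^2+\frac{h^2}\eta
  \qquad\text{and}\qquad
  4Lh\abs g\le\frac\eta4h^2\abs g^2+\frac{16L^2}\eta.
  \]
  The terms in $h^2\abs g^2$ therefore cancel, leaving
  \[
  \frac N2\,\Et\abs g^2\le\frac{5\,\Et h^2+16L^2}{\eta}.
  \]
  Now average over the circle $\abs z=r$. By Parseval's identity,
  $\abs g^2$ has average $\sum_{k\ge1}r^{2k}\abs{\tr U^k}^2$, and $h^2$
  has average $\sum_{k\ge0}r^{2k}\norm{U^k}^2\le N/\eta$. Hence
  \[
  \sum_{k=1}^\infty r^{2k}\,\Et\abs{\tr U^k}^2
  \le\frac{10}{\eta^2}+\frac{32L^2}{N\eta}
  =40K^2+\frac{64KL^2}{N}.
  \]
  Finally, $r^k\ge1-k\eta\ge\frac12$ for $k\le K$.
\end{proof}

We can now take the third step. Since $\sqrt{\log2n}/n\le n^{-2/3}$, the
next two results contain \eqref{E:MM} and its almost sure consequence
\cite[Theorem 2.6, Corollaries 2.7 and 2.8]{MM}, together with the
corresponding bounds for the circular ensembles \cite[Theorem 2.9]{MM}.

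\begin{thm}\label{T:main}
  Let $U$ be Haar-distributed in $\Orthogonal{n}$, $\SOrthogonal{n}$,
  $\SOneg{n}$, $\Unitary{n}$, $\SUnitary{n}$, or $\Symplectic{n}$, or be
  drawn from $\mathrm{COE}(n)$ or $\mathrm{CSE}(2n)$. Then
  \[
  \E d_1(\mu_U,\nu)\le C\frac{\sqrt{\log2n}}{n},
  \]
  and for all $t>0$,
  \[
  \Prob\left[d_1(\mu_U,\nu)\ge C\frac{\sqrt{\log2n}}{n}+t\right]
  \le e^{-cn^2t^2}.
  \]
\end{thm}

\begin{proof}
  Let $s\ge0$ and use Proposition \ref{T:traces} with $\varphi=sD$. By
  Lemma \ref{T:Fourier} we may take $L^2=s^2N$, so
  \[
  \sum_{K/2<k\le K}\frac{\Et\abs{\tr U^k}^2}{k^2}
  \le C\left(1+\frac{s^2}K\right).
  \]
  Sum this over $K=1,2,4,\dots$, stopping at the first $K\ge N^2$. As
  $\abs{\tr U^k}\le N$, the remaining values of $k$ contribute at most
  $\sum_{k>N^2}N^2/k^2\le1$. Lemma \ref{T:Fourier} thus gives
  $\Et D^2\le C(\log2N+s^2)$, and so
  \[
  \frac d{ds}\log\E e^{sD}=\Et D\le a+bs,
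  \]
  where $b$ is an absolute constant and $a=b\sqrt{\log2N}$. At $s=0$
  this is the bound on the mean. Integration gives
  $\E e^{sD}\le e^{as+bs^2/2}$, and Markov's inequality with $s=Nt/b$
  yields $\Prob[D\ge a+Nt]\le e^{-N^2t^2/(2b)}$.
\end{proof}

\begin{cor}\label{T:as}
  For each $n$, let $U_n$ come from any of the ensembles in Theorem
  \ref{T:main}. Almost surely, $d_1(\mu_{U_n},\nu)\le C\sqrt{\log n}/n$
  for all but finitely many $n$.
\end{cor}

\begin{proof}
  The choice $cn^2t^2=2\log2n$ makes the probabilities in Theorem
  \ref{T:main} summable, so the Borel--Cantelli lemma applies.
\end{proof}

\section{Hermitian models}\label{S:Hermitian}

The remaining results of \cite{MM} assume concentration of measure from
the start. Let $A$ and $B$ be random $n\times n$ Hermitian matrices such
that, for $H=A$ and $H=B$, every real $1$-Lipschitz $F$, and every
$t>0$,
\begin{equation}\label{E:concentration}
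  \Prob\bigl[\abs{F(H)-\E F(H)}\ge t\bigr]\le C_0e^{-c_0nt^2}.
\end{equation}
Assume also that $\norm{\E A}_{op},\norm{\E B}_{op}\le C_0$; this
normalization enters \cite{MM} through Lemma 3.1 of that paper. Let $U$
be Haar-distributed in $\Unitary{n}$, with $A,B,U$ independent. Let
$P_k$ consist of the first $k$ rows of the $n\times n$ identity matrix,
and put
\[
M=P_k(UAU^*+B)P_k^*.
\]
The random compressions of \cite{MM} are the case $B=0$, and the random
sums are the case $k=n$. Constants may now depend on $C_0$ and $c_0$.

Unlike Section \ref{S:groups}, this section quotes two classical
theorems. The first is the Gromov--Milman inequality: a Haar-distributed
element of $\SUnitary{n}$ satisfies \eqref{E:concentration} with
absolute constants \cite[Theorem 4.4.27]{AGZ}. The second is the
Hoffman--Wielandt inequality: the vector of increasingly ordered
eigenvalues of a Hermitian matrix is a $1$-Lipschitz function of the
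matrix, in the Euclidean norm \cite[Chapter VI]{Bhatia}.

The truncation and entropy arguments of \cite{MM} can be replaced by the
next lemma. It is a variant of a theorem of Bobkov and G\"otze
\cite[Theorem 1.1]{BoGo}, who subdivide the real axis. Subdividing the
set of indices instead makes truncation unnecessary.

\begin{lemma}\label{T:blocks}
  Let $H$ be a random $k\times k$ Hermitian matrix with
  $\Lambda=\E\norm H_{op}<\infty$, and let $\sigma>0$. If
  $\Var F(H)\le\sigma^2$ for all real $1$-Lipschitz $F$, then
  \[
  \E d_1(\mu_H,\E\mu_H)\le8\left(\sigma^2\Lambda/k\right)^{1/3}.
  \]
\end{lemma}

\begin{proof}
  Let $\lambda_1\le\dots\le\lambda_k$ be the eigenvalues of $H$, and
  $\kappa_1\le\dots\le\kappa_k$ those of an independent copy. By
  Jensen's inequality,
  \[
  \E d_1(\mu_H,\E\mu_H)\le\Delta:=\frac1k\sum_j\E\abs{\lambda_j-\kappa_j}
  \le2\Lambda.
  \]
  For an integer $1\le m\le k$, cut $\{1,\dots,k\}$ into at most $2k/m$
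  blocks of at most $m$ consecutive indices. Replacing each $\lambda_j$
  by the average over its block moves the eigenvalues a total distance
  of at most $(m-1)(\lambda_k-\lambda_1)\le2(m-1)\norm H_{op}$, and
  likewise for the $\kappa_j$. The sum of the $\lambda_j$ over a block
  is a $\sqrt m$-Lipschitz function of $H$, so it differs from the
  corresponding sum of the $\kappa_j$ by at most $2\sigma\sqrt m$ in
  mean. Therefore
  \[
  \Delta\le\frac{4(m-1)\Lambda}k+\frac{4\sigma}{\sqrt m}.
  \]
  We may assume $\Lambda>0$. Let $x=(\sigma k/\Lambda)^{2/3}$, so that
  $x\Lambda/k=\sigma/\sqrt x=(\sigma^2\Lambda/k)^{1/3}$. If $x\le k$,
  take $m=\lceil x\rceil$. Otherwise use
  $\Delta\le2\Lambda\le2x\Lambda/k$.
\end{proof}

The following contains \cite[Theorems 3.5 and 3.8]{MM}. The verification
that $M$ is concentrated follows that paper.

\begin{thm}\label{T:Hermitian}
  With $M$ as above and $\mu=\E\mu_M$,
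  \[
  \E d_1(\mu_M,\mu)\le\frac{C(\E\norm M_{op})^{1/3}}{(kn)^{1/3}}
  \le\frac{C'}{(kn)^{1/3}},
  \]
  and for all $t>0$,
  \[
  \Prob\bigl[d_1(\mu_M,\mu)\ge C'(kn)^{-1/3}+t\bigr]\le Ce^{-cknt^2}.
  \]
\end{thm}

\begin{proof}
  The unit sphere of $\C^n$ has a $\frac14$-net of at most $81^n$
  points, and $\norm{A-\E A}_{op}$ is at most twice the maximum of
  $\abs{\langle(A-\E A)x,x\rangle}$ over this net. By
  \eqref{E:concentration},
  $\Prob[\norm{A-\E A}_{op}\ge2t]\le81^nC_0e^{-c_0nt^2}$. Hence
  $\E\norm A_{op}\le C$. The same holds for $B$, and thus for $M$.

  Multiplying $U$ by a scalar of modulus one does not change $M$, so we
  may take $U$ to be Haar-distributed in $\SUnitary{n}$. Let $F$ be
  $1$-Lipschitz. Then $F(M)$ is $1$-Lipschitz in $B$, the function
  $\E[F(M)\mid A,U]$ is $1$-Lipschitz in $A$, and $\E[F(M)\mid U]$ is
  $2\E\norm A_{op}$-Lipschitz in $U$. Applying concentration for $B$,
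  $A$, and $U$ in turn, each with deviation $t/3$, shows that $M$
  satisfies \eqref{E:concentration} with new constants.

  Lemma \ref{T:blocks} now applies with $\sigma^2=C/n$ and gives the
  bound on the mean. The tail bound follows because $d_1(\mu_M,\mu)$ is
  a $k^{-1/2}$-Lipschitz function of $M$.
\end{proof}

\begin{cor}
  For each $n$, let $M_n$ be as above, with any $k=k_n\le n$ and with
  $C_0,c_0$ independent of $n$. Almost surely,
  $d_1(\mu_{M_n},\E\mu_{M_n})\le C(k_nn)^{-1/3}$ for all but finitely
  many $n$.
\end{cor}

\begin{proof}
  With $t=(k_nn)^{-1/3}$, the probabilities in Theorem
  \ref{T:Hermitian} are at most $Ce^{-cn^{1/3}}$, which is summable.
\end{proof}

\end{document}
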